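\documentclass[onecolumn,prl]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Speed law and stability threshold of drifting solitary waves in a medium with differential advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary waves of the cross-flow reactor model, so far known from numerical continuation, are treated analytically. For every Lewis number $Le>1$, the speeds that pulses attain as the kinetic parameters vary are exactly those outside $[s/Le,s]$, where $s$ is the flow velocity. At large exothermicity $B$ we construct the pulses and obtain in closed form their speed, the reversal of their direction, and the fold of their branch. When $Le/B$ is large, we prove that they are nonlinearly stable on the whole of one side of the fold and unstable on the other. When $Le/B$ is small they are unstable on both sides. Differential advection is thus the mechanism that stabilizes these pulses.
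\end{abstract}

\maketitle

A flow that carries an activator and an inhibitor at different velocities changes the way an excitable medium transmits pulses. Upstream pulses have been observed in experiments~\cite{KM}. In a cross-flow reactor model, Yochelis and Sheintuch~\cite{YS} found that pulses can also \textit{drift} downstream. As the exothermicity is lowered, a stable upstream pulse stops, reverses, and then meets an unstable pulse at a fold. This picture rests on numerical continuation and numerical spectra, as does the later review~\cite{Y}.

Related problems have been analyzed. Heat fronts in fixed beds travel in either direction and form slow and fast families~\cite{beds}. Waves in porous-medium combustion have been treated with a discontinuous reaction rate~\cite{NS}, and a dispersion relation is available for filtration fronts with heat loss~\cite{Kab}. Pulses with advection have been constructed in a vegetation model~\cite{CD}. However, we know of no existence or stability proof for the drifting pulses. Their stability is delicate, because thin reaction zones with strong heat loss are known to be unstable when heat and reactant diffuse equally~\cite{fast}.

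In this Letter we determine all possible pulse speeds (Theorems 1 and 2), derive a closed speed law at large exothermicity (Theorem 2), and find the exact stability boundary when the differential advection is strong (Theorem 3). The construction is a rigorous form of activation-energy asymptotics with reactant leakage, an idea due to Li\~n\'an~\cite{Lin}. The main new step is a transformation of the non-self-adjoint eigenvalue problem of the reaction zone into a system with positive kernels. It excludes oscillatory instabilities all the way to the fold. We close by comparing with the published numerical values.

\medskip
\textit{Model and notation.--} The conversion $u$ and the temperature $v$ obey~\cite{NRS,YS}
\begin{equation}\label{pde}
u_t+su_x=f-u,\qquad Le\,v_t+sv_x=Bf-\alpha v+Pe^{-1}v_{xx},
\end{equation}
where $f=(1-u)k(v)$, $k(v)=Da\,e^{g(v)}$ and $g(v)=\gamma v/(\gamma+v)$ for $v>-\gamma$. All parameters are positive. A pulse is a nonconstant solution that depends on $\xi=x-ct$ and tends to the same rest state at both ends. Put
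\[
y=1-u,\qquad a=s-c,\qquad b=s-c\,Le .
\]
Traveling waves then solve
\begin{equation}\label{ode}
ay_\xi=1-y-k(v)y,\qquad Pe^{-1}v_{\xi\xi}-bv_\xi-\alpha v+Bk(v)y=0 .
\end{equation}

\medskip
\textit{Admissible speeds.--} The first result needs no small parameter.

\smallskip
\noindent\textbf{Theorem 1.} \textit{If $Le>1$, no pulse and no nonconstant periodic wave train has speed $c\in[s/Le,s]$.}

\smallskip
\noindent\textit{Proof.} These speeds give $ab\le0$. By the first equation of (\ref{ode}), a bounded $y$ lies between the extreme values of $1/(1+k(v))$. Since $k$ is increasing, we can define $V(y)$ by $k(V)=(1-y)/y$. Let $K$ be a primitive of $k$, and set
\[
\mathcal H=\frac{v_\xi^2}{2Pe}-\frac{\alpha v^2}{2}+ByK(v)-B\int^yK(V(y_1))\,dy_1 .
\]
Then $\mathcal H_\xi=bv_\xi^2+By_\xi[K(v)-K(V)]$ and $ay_\xi=y[k(V)-k(v)]$. Hence
\[
a\mathcal H_\xi=ab\,v_\xi^2-By\,[k(v)-k(V)]\,[K(v)-K(V)]\le0 .
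\]
On a homoclinic or periodic orbit $\mathcal H$ returns to its initial value, so it is constant if $a\neq0$. This forces $v=V(y)$ and $y_\xi=0$. If $a=0$, then $v=V(y)$ and $b\ne0$, and $\mathcal H_\xi=bv_\xi^2$ forces $v_\xi=0$. \hfill$\square$

\medskip
\textit{Existence and speed of solitary waves.--} From now on $s,\alpha,Pe$ are arbitrary and fixed. We consider sequences of parameters with
\begin{equation}\label{limit}
B\to\infty,\qquad \gamma/B\to\infty,\qquad Le\ge1,
\end{equation}
where $Le$ may depend on $B$. The rate constant is measured by
\[
\theta=B^{-1}\ln(s^2B\,Pe/Da).
\]

For $Z>0$ define
\begin{equation}\label{mnu}
m=1-\frac{1-e^{-Z}}{Z},\qquad \nu=\frac{1-e^{-Z}}{Z}-e^{-Z},\qquad
\chi_0=1-\frac{Z^2}{e^Z-1-Z},\qquad J=\frac12\Big(\chi_0-\frac\nu m\Big).
\end{equation}
The function $m$ increases from 0 to 1. Since $(m-\nu)/(m+\nu)=\coth(Z/2)-2/Z$, the ratio $\nu/m$ decreases from 1 to 0. For $ab>0$ we can therefore define $Z(b)$ and $\tau(a,b)$ by
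\begin{equation}\label{law}
|b|=\sqrt{\frac{\alpha}{Pe}}\;\frac{m-\nu}{\sqrt{m\nu}},\qquad
\tau=|a|\sqrt{\frac{Pe}{\alpha}}\;\sqrt{m\nu}.
\end{equation}
The speed law will be $\theta=\tau(a,b)$.

As $\chi_0$ is increasing, $J$ increases from $-1$ to $1/2$. It has a single zero $Z_*\simeq2.88$. From $m_Z=\nu/Z$ and $\nu_Z=-\chi_0\nu/Z$ we get $(m\nu)_Z=-2Jm\nu/Z$. Thus $\tau(s,b)$, for $b>0$, rises from 0 to a single maximum and falls back to 0. The maximum is at
\[
b_*\simeq0.94\sqrt{\alpha/Pe},\qquad \tau_*\simeq0.427\,s\sqrt{Pe/\alpha},
\]
the values of (\ref{law}) at $Z_*$. This is the fold of the speed law when $Le\to\infty$, since then $a\to s$ at bounded $b$.

\smallskip
\noindent\textbf{Theorem 2.} \textit{Assume (\ref{limit}).}

(a) \textit{Prescribe speeds $c$ such that $(a,b)\to(\bar a,\bar b)$ with $\bar a\bar b>0$. Then $Da$ can be chosen, with $\theta\to\tau(\bar a,\bar b)$, so that a pulse of speed $c$ exists for all large $B$.}

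(b) \textit{Let $Le\to\infty$, and prescribe $Da$ such that $\theta\to\bar\theta\in(0,\tau_*)$. Then two pulses exist for all large $B$, and their values of $b$ tend to the two positive roots of $\tau(s,b)=\bar\theta$.}

\textit{For these pulses $B^{-1}\max v\to\tau$ and $\max u\to1-e^{-Z}$.}

\smallskip
With $Le>1$ and $c$ held fixed, part (a) realizes every speed that Theorem 1 allows.

\smallskip
\noindent\textit{Proof.} Set
\[
\eps=\frac1B,\quad \delta=\frac B{Le},\quad d=\frac1{a^2Pe},\quad \beta=\frac b{2a},\quad
\mu=\sqrt{\beta^2+\alpha d},\quad \mu_\pm=\mu\pm\beta .
\]
Then (\ref{law}) says that $\tau\mu_+=m$ and $\tau\mu_-=\nu$. Let primes on profiles denote derivatives in $\zeta=aPeB\xi$, and measure time in units of $Le/(a^2PeB^2)$. In the comoving frame (\ref{pde}) becomes
\begin{equation}\label{scaled}
\delta y_t+y'=\eps d(1-y)-Ey,\qquad v_t=v''-2\eps\beta v'-\eps^2\mu_+\mu_-v+Ey,
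\end{equation}
with $E=(s/a)^2\exp[g(v)-\theta/\eps]$. For bounded $\eps v$ we have $g_v=1+o(1)$. In the slow variables $X=\eps\zeta$ and $T=\eps v$, steady states solve
\begin{equation}\label{slow}
y_X=d(1-y)-Ey/\eps,\qquad T_{XX}-2\beta T_X-\mu_+\mu_-T=-Ey/\eps .
\end{equation}
We keep $(a,b,\theta)$ in a small compact neighborhood of a point $(\bar a,\bar b,\bar\tau)$ with $\bar\tau=\tau(\bar a,\bar b)$. In particular $\theta\mu_+<1$. The constants $C,c_0,\sigma>0$ below are independent of $\eps$ and $\delta$.

\textit{Step 1: the cold strip.} The interval $0\le y\le1$ is forward invariant. In the strip $-1\le T\le3\bar\tau/4$, the term $Ey/\eps$ is exponentially small in $C^1$. There (\ref{slow}) is a small Lipschitz perturbation of a linear saddle with exponents $-d,-\mu_-,\mu_+$. It has one equilibrium, close to $(y,T,T_X)=(1,0,0)$, and every forward orbit that stays in the strip converges to it. We follow the branch of its unstable manifold on which $T$ increases. This branch reaches $T=\bar\tau/2$ with $y=1+o(1)$ and $T_X=\mu_+T+o(1)$.

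\textit{Step 2: the reaction zone.} Fix a small $e_0>0$ and put $w=v'=T_X$. On a stretch where $E\le e_0$ and $|w|\ge c_0$, the identity $E'=g_vwE$ gives $\int E\,d\zeta\le Ce_0$. By variation of constants, the orbit follows the linear part of (\ref{slow}) there with error $O(e_0)$. On the rising side this keeps $w\ge c_0$. So the orbit reaches $E=e_0$ with $(y,T,w)=(1,\theta,\theta\mu_+)+O(e_0)+o(1)$.

On bounded $\zeta$-intervals from that point, the equations converge to
\begin{equation}\label{inner}
y'=-Ey,\qquad w'=-Ey,\qquad E'=wE .
\end{equation}
This system conserves $n=y-w$ and $E+y-n\ln y$. Its orbit from $(y,w,E)=(1,m,0)$, with $m=m(Z)$, is
\begin{equation}\label{orbit}
y=e^{-p},\qquad w=e^{-p}-n,\qquad p'=E=1-e^{-p}-np,\qquad n=1-m .
\end{equation}
Along it $p$ increases from 0 to $Z$, and $w$ decreases from $m$ to $-\nu$.

Place $\zeta=0$ where $w=0$, and let first $\eps\to0$ and then $e_0\to0$. The two conserved quantities show that our orbit converges locally uniformly to (\ref{orbit}), with $Z$ replaced by the root $\hat Z$ of $m(\hat Z)=\theta\mu_+$. After the zone, the estimate used on the rising side applies again. Hence $T$ converges to
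\begin{equation}\label{tail}
\frac{\theta\mu_++\nu(\hat Z)}{2\mu}\,e^{-\mu_-X}+\frac{\theta\mu_--\nu(\hat Z)}{2\mu}\,e^{\mu_+X}.
\end{equation}
Because $\nu/m$ is decreasing, the second coefficient has the sign of $\theta-\tau(a,b)$. It is small in our neighborhood. The orbit therefore crosses $T=\bar\tau/2$ downward and transversally, at a point that depends continuously on the parameters.

\textit{Step 3: shooting.} After this crossing, the orbit may first leave the strip through its top or through its bottom. Such an exit is transversal, since $T_X=0$ would give $T_{XX}>0$ at the top and $T_{XX}<0$ at the bottom. The two kinds of exit thus define disjoint open sets of parameters.

Take a parameter path at whose ends $\theta-\tau$ has nonzero limits of opposite signs. By (\ref{tail}), its ends lie in different sets for small $\eps$. Some point of the path lies in neither set, and by Step 1 it gives a pulse. For (a) we vary $\theta$ at fixed $c$. For (b) we vary $b$ near either root at fixed $\theta$, with $a=s-(s-b)/Le$. Letting the paths shrink slowly as $\eps\to0$ gives the stated limits. \hfill$\square$

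\smallskip
Outside a fixed $\zeta$-interval we had $|w|\ge c_0$ whenever $T\ge\bar\tau/2$. Along these pulses, therefore,
\begin{equation}\label{decay}
E(\zeta)\le Ce^{-\sigma|\zeta|}+e^{-\sigma/\eps}.
\end{equation}
Also $v>0$, since $v$ is the convolution of $Ey$ with a positive Green function. Hence $0<g_vy\le1$.

\medskip
\textit{Stability of drifting states.--} We call a pulse \textit{stable} if every solution that starts close to it in $H^1\times H^1$ converges exponentially in that norm to one of its translates. We call it \textit{unstable} if its linearization has an eigenvalue with positive real part.

\smallskip
\noindent\textbf{Theorem 3.} \textit{Consider a sequence of pulses from Theorem 2, with limiting parameter $Z$. There are $\delta_1,\delta_2>0$, depending only on $Z$, such that for all large $B$:}

(a) \textit{the pulse is stable if $Z>Z_*$ and $B/Le\le\delta_1$;}

(b) \textit{the pulse is unstable if $Z<Z_*$, and also if $B/Le\ge\delta_2$.}

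\smallskip
\noindent\textit{Proof.} A perturbation $e^{\lambda t}(\eta,\phi)$ of $(u,v)$ in (\ref{scaled}) satisfies
\begin{equation}\label{evp}
\eta'+(\delta\lambda+\eps d)\eta=S,\qquad
\phi''-2\eps\beta\phi'-(\lambda+\eps^2\mu_+\mu_-)\phi=-S,\qquad S=E(g_vy\phi-\eta).
\end{equation}
We work in the half-plane $\re\lambda\ge-\eps^3$ and put
\[
\kappa=\sqrt{\lambda+\eps^2\mu^2},\qquad \omega=\delta\lambda+\eps(\beta+d).
\]
Then $\kappa$ lies in the closed sector $\Sigma=\{|\arg\kappa|\le\pi/4\}$.

For $E=0$ the spatial exponents are $\eps\beta\pm\kappa$ and $-\delta\lambda-\eps d$. Since $\delta\le1/\eps$, one has real part at least $c_0\eps$ and two have real part at most $-c_0\eps$. The exponentially small value of $E$ at the rest state preserves this splitting. So the spectrum in our half-plane consists of isolated eigenvalues. They are the zeros of an Evans function, counted with algebraic multiplicity~\cite{Evans}.

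\textit{Step 1: a bound on eigenvalues.} The first equation of (\ref{evp}) reads $\eta'+(\delta\lambda+\eps d+E)\eta=Eg_vy\phi$. It gives $\|\eta\|_\infty\le\|\phi\|_\infty$, so $|S|\le2E\|\phi\|_\infty$. The Green function of the second equation is $e^{\eps\beta\zeta-\kappa|\zeta|}/(2\kappa)$. It is bounded by $1/(2|\kappa|)$ and has $L^1$ norm at most $C/(\eps|\kappa|)$. With (\ref{decay}) this yields $\|\phi\|_\infty\le C\|\phi\|_\infty/|\kappa|$. Every eigenvalue therefore has $|\kappa|\le C$.

\textit{Step 2: the limiting Evans function.} Put $(F,H,\hat S)=e^{-(\kappa+\eps\beta)\zeta}(\phi,\eta,S)$. Then
\begin{equation}\label{FH}
F''+2\kappa F'=-\hat S,\qquad H'+(\kappa+\omega)H=\hat S,\qquad \hat S=E(g_vyF-H).
\end{equation}
Let $L=\eps^{-1/2}$. Solve (\ref{FH}) with $(F,F',H)=(1,0,0)$ at $-L$, and define
\[
\D_\eps(\kappa,\omega)=(F'+2\kappa F)(L)=2\kappa-\int_{-L}^L\hat S\,d\zeta .
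\]
With $E$ and $g_vy$ evaluated at $\zeta$, the source solves the Volterra equation
\begin{equation}\label{volt}
\hat S(\zeta)=Eg_vy-E\int_{-L}^\zeta\Big[g_vy\,\frac{1-e^{-2\kappa(\zeta-\zeta_1)}}{2\kappa}+e^{-(\kappa+\omega)(\zeta-\zeta_1)}\Big]\hat S(\zeta_1)\,d\zeta_1 .
\end{equation}
Regard $\kappa$ and $\omega$ as independent, with real parts greater than $-\sigma/8$. The bracket is bounded by $Ce^{\sigma(|\zeta|+|\zeta_1|)/3}$, and $E\le Ce^{-\sigma|\zeta|}$ on $[-L,L]$. The $j$th term of the Neumann series thus has $L^1$ norm at most $C^{j+1}/j!$.

By dominated convergence, $\D_\eps$ tends locally uniformly to an analytic function $\D(\kappa,\omega)$ with $|\D-2\kappa|\le C$. The limit is defined in the same way on the whole line, with $g_v=1$ and the coefficients (\ref{orbit}). If $\re\omega\to\infty$, the last term in the bracket drops out. Both $\D_\eps$ and $\D$ then tend to the Jost function $\D(\kappa,\infty)$ of $\phi''+Ey\phi=\kappa^2\phi$.

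For $|\zeta|\ge L$ we have $E=O(\eps^N)$ for every $N$, while the spectral gap is at least $c_0\eps$. We apply the roughness of exponential dichotomies~\cite{Evans}. Up to analytic errors $O(\eps^N)$, the solution of (\ref{evp}) that decays at $-\infty$ has the above data at $-L$, and decay at $+\infty$ means $F'+2\kappa F=0$ at $L$. These errors change the forcing in (\ref{volt}) by $O(L\eps^N)$. For $\re\lambda\ge-\eps^3$ and bounded $\kappa$, the Evans function is therefore $\D_\eps+O(\eps^N)$.

We need the following fact, which is proved in the next section.

\smallskip
\noindent\textbf{Lemma.} \textit{For every $Z>0$, $\D(\kappa,0)=2J\kappa+O(\kappa^2)$. If $Z>Z_*$, then $\D(\kappa,0)\ne0$ for all nonzero $\kappa\in\Sigma$.}

\smallskip
Passing to subsequences, we may assume that $\delta\to\delta_0\in[0,\infty]$. For finite $\delta_0$ the Evans function tends to $\D(\kappa,\delta_0\kappa^2)$, which also equals $2J\kappa+O(\kappa^2)$.

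\textit{Step 3: instability.} The attractive potential $Ey$ has a bound state, so $\D(\kappa,\infty)$ has a positive zero. By Hurwitz's theorem, $\D(\kappa,\delta_0\kappa^2)$ has a zero in the interior of $\Sigma$ for all $\delta_0\ge\delta_2(Z)$. If $Z<Z_*$ and $\delta_0$ is finite, this function is negative for small $\kappa>0$ and positive for large $\kappa$, so it has a positive zero. In each case, including $\delta_0=\infty$, Hurwitz's theorem gives an eigenvalue with $\re\lambda>0$ for small $\eps$. This proves (b).

\textit{Step 4: spectral stability.} Let $Z>Z_*$. By the Lemma, continuity, and $|\D-2\kappa|\le C$, there is $\delta_1(Z)>0$ with the following property. For $\delta_0\le\delta_1$, the only zero of $\D(\kappa,\delta_0\kappa^2)$ in $\Sigma$ is the simple zero at the origin. All eigenvalues then lie in a small fixed disk $|\kappa|<r_0$.

In this disk $\D_\eps(\kappa,\omega(\kappa))$ equals $\kappa-\kappa_\eps$ times a factor bounded away from zero. The translation eigenvalue $\lambda=0$ forces $\kappa_\eps=\eps\mu+O(\eps^N)$. On the boundary of the region $\{|\kappa|<r_0,\ \re\kappa>0,\ \re\lambda>-\eps^3\}$ we have $|\kappa-\eps\mu|\ge c_0\eps^2$. By Rouch\'e's theorem the Evans function has exactly one zero there. So $\lambda=0$ is simple and is the only spectrum in $\re\lambda\ge-\eps^3$.

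\textit{Step 5: nonlinear stability.} Now fix $\eps$ and $\delta$, and let constants depend on them. The linearization is a bounded perturbation of transport and diffusion, so it generates a $C_0$ semigroup on $H^1\times H^1$. Consider the resolvent equations with right side $G$, for $\re\lambda\ge-\eps^3$ and $|\lambda|$ large. In $H^1$ norms, the damped transport equation gives $\|\eta\|\le C(\|\phi\|+\|G\|)$. The parabolic equation gives $\|\phi\|\le C|\lambda|^{-1}(\|\phi\|+\|\eta\|+\|G\|)$. So the resolvent is uniformly bounded there.

On a Hilbert space, a uniformly bounded resolvent in the right half-plane implies exponential decay of the semigroup~\cite{Pr}. We apply this on the spectral complement of the translation mode. The nonlinearity is a smooth map of $H^1\times H^1$ near the pulse. For such semilinear equations, a simple translation eigenvalue and exponential decay on its complement imply exponential orbital stability with asymptotic phase~\cite{orb}. This proves (a). \hfill$\square$

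\medskip
\textit{Spectrum of the reaction zone.--} It remains to prove the Lemma. Here $y,w,E,p$ are given by (\ref{orbit}). We write $r=Ey$, so that $w'=y'=-r$ and $r'=(w-E)r$.

\textit{Step 1: a system with positive kernels.} For $\re\kappa\ge0$ consider
\begin{equation}\label{pos}
A_1'=\Xi,\qquad A_2'=-2\kappa A_2+\Xi,\qquad \Pi'=-\kappa\Pi+E(A_1+A_2),\qquad
\Xi'=-\Big(\kappa+\frac w2\Big)\Xi+\frac{r\Pi}4,
\end{equation}
with $(A_1,A_2,\Pi,\Xi)=(1,0,0,0)+O(E)$ at $-\infty$. Define
\[
(2\kappa+m)F=(2\kappa+w)A_1+(2\kappa-w)A_2,\qquad (2\kappa+m)H=\kappa y\Pi+r(A_1-A_2).
\]
This substitution is modeled on the Darboux transformation of the $\mathrm{sech}^2$ well. With $R=(2\kappa+w)A_1+2\Xi$, differentiation gives
\begin{equation}\label{R}
(2\kappa+m)(F'+2\kappa F)=2\kappa R-r(A_1-A_2),\qquad R'=r(\Pi/2-A_1).
\end{equation}
One more differentiation shows that $(F,H)$ solves (\ref{FH}) with $\omega=0$ and $g_v=1$. It tends to $(1,0)$ at $-\infty$.

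We solve (\ref{pos}) by iteration from $-\infty$, using
\[
\Xi(\zeta)=\frac14\int_{-\infty}^\zeta e^{-\kappa(\zeta-\zeta_1)}\sqrt{\frac{E(\zeta_1)}{E(\zeta)}}\;(r\Pi)(\zeta_1)\,d\zeta_1
\]
and the analogous formulas for the other three unknowns. The series converges because $E$ decays exponentially at $-\infty$. Every kernel is a positive function times $e^{-\kappa\ell}$ with $\ell\ge0$. Hence, at each $\zeta$, \textit{each unknown is the Laplace transform in $\kappa$ of a positive measure}. We mark values at $\kappa=0$ by a superscript 0.

Two bounds follow for $\kappa\in\Sigma$. First, $\re e^{-\kappa\ell}\ge-e^{-3\pi/4}/\sqrt2>-0.068$, so
\begin{equation}\label{b1}
\re\Xi\ge-0.068\,\Xi^0 .
\end{equation}
Second, write $\re\kappa=mh$. Since $p'=E\le mp$, the first iterate of $\Pi$ is bounded by
\[
\int_{-\infty}^\zeta e^{-mh(\zeta-\zeta_1)}p'(\zeta_1)\,d\zeta_1\le\int_0^p(p_1/p)^h\,dp_1=\frac p{1+h}.
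\]
At $\kappa=0$ this iterate equals $p$. All other terms of $\Pi$ and $A_2$ are generated from it. Therefore
\begin{equation}\label{b2}
|\Pi|\le\frac{\Pi^0}{1+h},\qquad |A_2|\le\frac{A_2^0}{1+h}.
\end{equation}

At $\kappa=0$ put $A=A_1^0+A_2^0=1+2A_2^0$. The quantity $4\Xi^0+wA+y\Pi^0$ is constant and equals $m$. The derivative of $2EA-w\Pi^0$ is $E$ times this quantity, so
\begin{equation}\label{zero}
2EA-w\Pi^0=mp,\qquad \Pi^0=\frac m2\sqrt E\int_{-\infty}^\zeta\frac{p}{\sqrt E}\,d\zeta_1 .
\end{equation}
As $\zeta\to+\infty$ it follows that $\Pi^0\to mZ/\nu$, and that $\Xi^0$ and $A$ are $O(E^{-1/2})$.

\textit{Step 2: an exact formula for $\D$.} Put $q=e^{-Z}/\nu$ and
\[
\chi=1-q(Z-p),\qquad Q=\chi y+qw,\qquad W=\chi w+\nu-2qE .
\]
As functions of $p$, these satisfy
\begin{equation}\label{QW}
W_p=-Q,\qquad Q_p=-\chi y,\qquad W(Z)=Q(Z)=0,\qquad \chi(0)=\chi_0,\qquad W(0)=m\chi_0+\nu .
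\end{equation}
Let $Y=2\chi\Xi+(W/2-\nu+2\kappa)A_1+WA_2/2+Q\Pi/2$. By (\ref{pos}) and (\ref{QW}),
\[
Y'=\kappa\,[\,2(1-\chi)\Xi-WA_2-Q\Pi/2\,],\qquad Y(-\infty)=mJ+2\kappa .
\]
At $+\infty$ the functions $1-\chi$, $Q$ and $w+\nu$ are $O(E)$, and $W=O(E^2)$. Hence $Y-R\to0$ and $r(A_1-A_2)\to0$. Now (\ref{R}) gives
\begin{equation}\label{formula}
\frac{2\kappa+m}{2\kappa}\,\D(\kappa,0)=mJ+2\kappa+\kappa\int_{\mathbb R}\Big[2(1-\chi)\Xi-WA_2-\frac{Q\Pi}2\Big]d\zeta .
\end{equation}
This proves the first claim of the Lemma.

From now on $Z>Z_*$. At $Z=2.8$, (\ref{mnu}) gives $\chi_0<0.39$ and $0.413<\nu/m<0.414$, so $Z_*>2.8$. Moreover $\chi_0>\nu/m>0$. Thus $0<\chi\le1$ and $Q,W\ge0$. Define
\[
M_1=\int_{\mathbb R}(2WA_2^0+Q\Pi^0)\,d\zeta,\qquad M_2=\int_{\mathbb R}2(1-\chi)\Xi^0\,d\zeta .
\]
Suppose that $\D(\kappa,0)=0$ for some nonzero $\kappa\in\Sigma$. Divide (\ref{formula}) by $\kappa$ and take real parts. Using $\re(1/\kappa)\ge1/(2mh)$, (\ref{b1}) and (\ref{b2}), we obtain
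\begin{equation}\label{nec}
M_1\ge(1+h)\Big(4-0.136M_2+\frac Jh\Big).
\end{equation}

\textit{Step 3: the two integrals.} Since $A'=2\Xi^0$ and $(\Pi^0)'=EA$, integration by parts gives
\[
M_2=q\int_{\mathbb R}E(A-1)\,d\zeta=qZ\Big(\frac m\nu-1\Big).
\]
For $Z\ge2.8$ we have $e^Z\ge1+Z+Z^2$, which is equivalent to $m/\nu\le Z$. Hence
\[
M_2\le\frac{Z^2(Z-1)e^{-Z}}{1-(1+Z)e^{-Z}}\le\frac{0.927}{0.768}<1.21 ,
\]
where the numerator is largest at $Z=2+\sqrt2$ and the denominator is smallest at $Z=2.8$.

By (\ref{zero}) and (\ref{QW}), $(W\Pi^0/E)'=-Q\Pi^0-WA+mpW/E$. The function $W\Pi^0/E$ tends to $W(0)/m$ at $-\infty$ and to 0 at $+\infty$. Therefore
\[
M_1=2J+\frac{2\nu}m+I,\qquad I=\int_0^Z\frac{W\,(mp-E)}{E^2}\,dp .
\]
The right side of (\ref{nec}) is at least $(1+h)(3.83+J/h)\ge3.83+J+3.9\sqrt J$. So a zero of $\D$ requires
\begin{equation}\label{Gamma}
I\ge\Gamma(Z):=3.83+3.9\sqrt J-J-2\nu/m .
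\end{equation}

\textit{Step 4: the bound $I\le\min(Z,4.9)$.} Let $\psi(z)=(e^z-1)/z=\int_0^1e^{zt}dt$. Primes on $\psi$ denote derivatives in $z$. With $z=p-Z$ we have
\[
mp-E=e^{-p}p^2\psi'(p),\qquad W\le e^{-p}z^2\psi'(z),\qquad E=e^{-p}\,\frac{p|z|}{Z}\,[\psi(p)-\psi(z)] .
\]
The inequality comes from integrating $W_{pp}=\chi y\le e^{-p}$ twice. The integrand of $I$ is thus at most $(Z/U)^2$, where
\[
U(Z)=\frac{\psi(p)-\psi(p-Z)}{\sqrt{\psi'(p)\,\psi'(p-Z)}} .
\]
At fixed $p$ this function satisfies
\[
U(0)=0,\qquad U_Z(0)=1,\qquad U_{ZZ}=\frac{3\psi''^2-2\psi'\psi'''}{4\psi'^2}\Big|_{p-Z}\;U .
\]
The coefficient is nonnegative. This is a classical moment inequality~\cite{KPB}, and it can be checked directly from
\[
3\psi''^2-2\psi'\psi'''=\int_0^1\!\!\int_0^1t_1t_2\,(3t_1t_2-t_1^2-t_2^2)\,e^{z(t_1+t_2)}\,dt_1dt_2 .
\]
At fixed $t=t_1+t_2$, the difference $\Delta=t_1-t_2$ ranges over some interval $[-l,l]$, and
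\[
\int_{-l}^l(t^2-\Delta^2)(t^2-5\Delta^2)\,d\Delta=2l(t^2-l^2)^2\ge0 .
\]
So $U$ is convex, and $Z/U(Z)\le p/U(p)\le1$ for $p\le Z$. This gives $I\le Z$. It also gives
\[
I\le\int_0^\infty\frac{p^2\psi'(p)\,dp}{2[\psi(p)-1]^2}=\int_0^\infty\frac{p^2\,dp}{e^p-1-p}
\le\int_0^32e^{-p/3}dp+\int_3^\infty\frac{p^2e^{-p}\,dp}{1-4e^{-3}} .
\]
Here we used $e^p-1-p\ge\frac12p^2e^{p/3}$, which holds term by term. The right side equals $6(1-e^{-1})+17/(e^3-4)<4.9$.

\textit{Step 5: conclusion.} The function $\Gamma$ increases on $[Z_*,\infty)$, because $J$ increases within $[0,1/2)$ and $\nu/m$ decreases. We have $\Gamma(Z_*)>3.83-0.828>3$. Substitution in (\ref{mnu}) gives
\[
\begin{array}{c|ccc}
Z&\chi_0&\nu/m&\Gamma\\ \hline
3&>0.440&<0.391&>3.6\\
3.6&>0.594&<0.333&>4.4\\
4.4&>0.745&<0.274&>4.9
\end{array}
\]
Thus $\Gamma(Z)>\min(Z,4.9)\ge I$ on each of $(Z_*,3]$, $[3,3.6]$, $[3.6,4.4]$ and $[4.4,\infty)$. This contradicts (\ref{Gamma}) and proves the Lemma. \hfill$\square$

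\medskip
\textit{Conclusions and outlook.--} When $B$, $\gamma/B$ and $Le/B$ are large, the pulses constructed above lie asymptotically on the curve
\[
c\,Le=s-\sqrt{\frac\alpha{Pe}}\,\frac{m-\nu}{\sqrt{m\nu}},\qquad
\frac1B\ln\frac{s^2B\,Pe}{Da}=s\sqrt{\frac{Pe}\alpha}\,\sqrt{m\nu},\qquad 0<Z<\infty .
\]
They are stable for $c\,Le<s-b_*$ and unstable for $c\,Le>s-b_*$. The scenario of~\cite{YS} is thereby proved in this regime, together with a criterion for when it occurs. The family contains stable drifting pulses if $s>b_*$, that is, if $s^2Pe/\alpha$ exceeds a universal constant close to $0.88$. It contains none if $s<b_*$. Neither the structure of the pulse nor its stability changes at $c=0$ when $s\neq b_*$: a drifting pulse still moves upstream relative to the heat, which is carried at speed $s/Le$.

The two formulas can be compared with the values published in~\cite{YS} for $s=1$, $Pe=15$, $\alpha=4$, $Le=100$ and $Da\simeq0.155$. They place the reversal at $\theta\simeq0.69$ and the fold at $\theta\simeq0.83$. The reported points $B_0\simeq10.35$ and $B^*\simeq8.76$ correspond to $\theta\simeq0.67$ and $\theta\simeq0.77$. This agreement is only indicative, since Theorems 2 and 3 give no explicit lower bound on $B$.

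Theorem 3 also shows that stability requires $Le$ to grow in proportion to $B$. At any fixed $Le$, these pulses become unstable as $B\to\infty$. We have not determined the transition between $\delta_1$ and $\delta_2$, which is governed by the zeros of $\D(\kappa,\delta\kappa^2)$, and we have not classified multi-peak pulses.

\end{document}
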